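\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\zz}{\mathbf{0}}

\title{\textbf{Atoroidal surface bundles in every genus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
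We give a short proof of the theorems of Kent and Leininger that the figure--eight knot group has a type--preserving representation in the mapping class group of the thrice--punctured torus, and that mapping class groups of closed surfaces of genus at least four contain infinitely many commensurability classes of purely pseudo-Anosov surface subgroups. The proof also covers genus two and three.
\end{abstract}

\section{Introduction}

A lattice in $\PSL_2(\mathbb C)$ always contains closed surface groups without parabolic elements. In the dictionary between Kleinian groups and mapping class groups, hyperbolic isometries correspond to pseudo-Anosov classes. One is thus led to the following question, which dates at least to the 1990s and underlies the questions of B.~Farb and L.~Mosher on convex cocompactness \cite{FarbMosher}.

\begin{question}
Can the fundamental group of a closed hyperbolic surface embed in $\Mod(S)$ so that all of its nontrivial elements are pseudo-Anosov?
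\end{question}

A.~Kent and C.~Leininger \cite{KL} showed that it can, by proving the next theorem for $g\geq 4$. Our purpose is to simplify their proof. The simplification removes the restriction on the genus; to our knowledge the cases $g=2,3$ are new.

\newcommand{\MainTheorem}{If $S$ is a closed orientable surface of genus $g\geq 2$, then the purely pseudo-Anosov closed surface subgroups of $\Mod(S)$ fall into infinitely many commensurability classes.}
\begin{theorem}[Purely pseudo-Anosov surface groups]\label{T:surfaces}
\MainTheorem
\end{theorem}

Commensurability is always taken up to conjugacy. The surface groups come from the fundamental group $\Gamma$ of the figure--eight knot complement, a torsion--free lattice in $\PSL_2(\mathbb C)$. Call a representation of $\Gamma$ in a mapping class group \emph{type--preserving} if the elements with pseudo-Anosov image are exactly the hyperbolic (that is, loxodromic) ones. The first case of the following theorem is the central result of \cite{KL}.

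\begin{theorem}[Type--preserving representations]\label{T:type}
The group $\Gamma$ has injective type--preserving representations in the mapping class groups of the torus with three punctures, the torus with four punctures, and the sphere with six punctures.
\end{theorem}

A closed manifold whose fundamental group has no subgroup isomorphic to $\ZZ^2$ is called \emph{atoroidal}. As in \cite{KL}, Theorem~\ref{T:surfaces} has a consequence in dimension four.

\begin{theorem}[Atoroidal bundles]\label{T:bundles}
Every closed orientable surface of genus at least $2$ is the fiber of infinitely many surface bundles over surfaces whose total spaces are closed, aspherical, atoroidal, and pairwise nonhomeomorphic.
\end{theorem}

\subsection{Historical notes}

The three--puncture representation below is the one discovered by Kent and Leininger. They credit A.~Wright with the idea of moving a point together with its image under a fixed--point-free map, a device that goes back in the holomorphic setting to M.~Atiyah \cite{Atiyah} and K.~Kodaira \cite{Kodaira}. We also owe to \cite{KL} the strategy of forgetting all but two punctures, the use of translations of the torus to recognize the result, and the plan of passing to closed surfaces by branched covers. The analysis of two punctures in Lemma~\ref{L:two} is in the spirit of I.~Kra's theorem \cite{Kra} and of an observation of I.~Agol recorded in \cite{KL}. The four matrices that we use represent $0,1,\phi,\phi+1$, where $\phi$ is the golden ratio. Sequences like this one, whose differences are all units, were studied by H.~Lenstra \cite{Lenstra} in connection with Euclidean number fields.

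The proof in \cite{KL} that the representation is type--preserving has two parts. The fiber subgroup is handled by Wright's filling criterion, proved with a theorem of Waldhausen, and the remaining elements by a study of essential tori in link complements. Here a single argument handles all elements, and the only topology it uses is that of curves on a punctured torus. To reach closed surfaces, \cite{KL} uses Husemoller's existence theorem for branched covers, and then separates commensurability classes by intersecting totally geodesic subvarieties of moduli space. We use one explicit dihedral cover and the pigeonhole principle.

For subsequent work on the examples of \cite{KL}, see \cite{LMR,LRS} on signatures and \cite{HRW} on counting. We do not take up these topics, nor convex cocompactness, which is listed as open in \cite{DDLRS}.

\subsection{Sketch of the proof}

The knot complement is a punctured--torus bundle whose monodromy is $L=F^2$, where $F^2=F+I$. A point $x\neq\zz$ of the torus determines four distinct points
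\[
\zz,\qquad x,\qquad Fx,\qquad Lx=x+Fx,
\]
and our representations record how these move as $x$ travels around the knot complement. Any two of the four points differ by $\pm F^kx$ for some $k$, so every pair moves like the pair $(\zz,x)$, up to an affine change of coordinates. An invariant curve therefore yields one invariant curve in the twice--punctured torus for each pair. Among these there is either an essential separating curve or two curves of different slopes. Either possibility forces a power of the element to commute with a parabolic.

The four points are the corners of a parallelogram. Dividing by its central symmetry gives a sphere with six marked points, and every closed surface of genus at least two is a dihedral cover of this sphere.

\section{Birman's Exact Sequence and other background}\label{S:background}

For a closed oriented surface $Z$ and a finite set $X\subset Z$, write $Z_X=Z-X$. Its mapping class group is $\Mod(Z_X)$, and $\PMod(Z_X)$ is the subgroup fixing every puncture. Curves are simple, closed, and considered up to isotopy. A curve is \emph{essential} if it bounds no disk containing at most one puncture.

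We use the following standard facts; see \cite{FarbMargalit,Ivanov,Bers}. A mapping class is pseudo-Anosov exactly when no positive power of it fixes an essential curve. The stabilizer of a filling pair of curves is finite. A pseudo-Anosov class has virtually cyclic centralizer, and it translates along a unique axis in Teichm\"uller space, which is also the axis of its powers. Mapping class groups are virtually torsion--free, and they act on Teichm\"uller space with finite point stabilizers.

Consider a smooth oriented $Z$--bundle over a connected manifold $M$, with disjoint sections that meet the fiber over the basepoint in $X$. Choose a connection for which the sections are horizontal. Parallel transport backwards around loops defines the \emph{monodromy} $\pi_1(M)\to\PMod(Z_X)$, which is independent of the connection. Discarding a section has the effect of forgetting a puncture. An isomorphism of bundles with sections, covering the identity of $M$, conjugates one monodromy to the other by its restriction to the base fiber.

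Let $T^2=\RR^2/\ZZ^2$ and fix a point $z\neq\zz$. Birman's Exact Sequence \cite{Birman}, \cite[Section 4.2]{FarbMargalit} reads
\begin{equation}\label{E:Birman}
1\longrightarrow\pi_1(T^2_{\zz},z)\xrightarrow{\ \Push\ }\PMod(T^2_{\zz,z})\longrightarrow\Mod(T^2_\zz)=\SL_2(\ZZ)\longrightarrow1 .
\end{equation}
Here $\Push$ is the monodromy of the product bundle $T^2_\zz\times T^2\to T^2_\zz$ with the sections $x\mapsto(x,\zz)$ and $x\mapsto(x,x)$. An essential separating curve $d\subset T^2_{\zz,z}$ bounds a disk containing both punctures. The Dehn twist about $d$ is then $\Push(\beta)$, where $\beta$ is a suitably oriented simple loop in that disk encircling $\zz$.

\section{Figure eight}

\subsection{Four matrices}

Put
\[
F=\begin{bmatrix}1&1\\1&0\end{bmatrix},\qquad
L=F^2=F+I=\begin{bmatrix}2&1\\1&1\end{bmatrix},\qquad
U=\{0,I,F,L\}.
\]
We have $F-I=F^{-1}$, $L-I=F$, and $L-F=I$. So \emph{the difference of two distinct elements of $U$ lies in $\GL_2(\ZZ)$ and commutes with $L$.}

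The figure--eight knot complement is the mapping torus
\[
M=(T^2_\zz\times\RR)\big/\,(x,t)\sim(Lx,t+1).
\]
We take $(z,0)$ as basepoint and write $\Gamma=\pi_1(M)$. The fiber subgroup $K=\pi_1(T^2_\zz,z)$ is free, and $\Gamma/K\cong\ZZ$. Over $M$ lies the torus bundle
\[
W=(T^2_\zz\times T^2\times\RR)\big/\,(x,y,t)\sim(Lx,Ly,t+1),
\]
with projection $(x,y,t)\mapsto(x,t)$. Each $u$ in $U$ commutes with $L$ and so defines a section $s_u(x,t)=(x,ux,t)$. These four sections are disjoint, since $x\neq\zz$ and the differences of the matrices are invertible over $\ZZ$.

For $V\subset U$, the sections $s_u$ with $u$ in $V$ give a monodromy
\[
\Delta_V\colon\Gamma\to\PMod(T^2_{Vz}),\qquad\text{where } Vz=\{uz \mid u\in V\}.
\]
Abbreviate $\Delta_2=\Delta_{\{0,I\}}$, $\Delta_3=\Delta_{\{0,I,L\}}$, and $\Delta_4=\Delta_U$. The first two cases of Theorem~\ref{T:type} take the following form.

\begin{theorem}\label{T:torus}
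The representations $\Delta_3$ and $\Delta_4$ are injective and type--preserving.
\end{theorem}

\subsection{Forgetting punctures}

The restriction of $\Delta_2$ to $K$ is $\Push$. Forgetting $z$ turns $\Delta_2$ into the monodromy of $W$ with its zero section, which is the map $\Gamma\to\Gamma/K\cong\langle L\rangle<\SL_2(\ZZ)$. By \eqref{E:Birman}, it follows that
\begin{equation}\label{E:two}
\text{$\Delta_2$ maps $\Gamma$ isomorphically onto the preimage of $\langle L\rangle$ in $\PMod(T^2_{\zz,z})$.}
\end{equation}
Every other pair of sections gives the same representation in different coordinates.

\begin{lemma}\label{L:pairs}
For distinct $u,v$ in $U$, the homeomorphism $a_{u,v}(y)=uz+(v-u)y$ of $T^2$ conjugates $\Delta_2$ to $\Delta_{\{u,v\}}$.
\end{lemma}
\begin{proof}
The formula $(x,y,t)\mapsto(x,\,ux+(v-u)y,\,t)$ defines an automorphism of $W$ covering the identity of $M$. It takes $s_0$ to $s_u$ and $s_I$ to $s_v$, and it restricts to $a_{u,v}$ on the base fiber. (It may reverse the orientation of the fibers, which does no harm.)
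\end{proof}

The \emph{slope} of a nonseparating curve is the line it spans in $H_1(T^2;\QQ)$.

\begin{lemma}\label{L:two}
If $\gamma$ in $\Gamma$ is hyperbolic, then $\Delta_2(\gamma)$ fixes neither an essential separating curve nor two nonseparating curves of different slopes.
\end{lemma}
\begin{proof}
The twist about an essential separating curve $d$ is $\Delta_2(\beta)$, where $\beta$ in $K$ is a loop around the puncture and hence is parabolic. If $\Delta_2(\gamma)$ fixes $d$, it commutes with this twist, and so $\gamma$ commutes with $\beta$ by \eqref{E:two}. But a hyperbolic isometry commutes with no parabolic one.

Suppose that $\Delta_2(\gamma)$ fixes curves $c$ and $c'$ of different slopes. As $\Delta_2(\gamma)$ has infinite order, they do not fill $T^2_{\zz,z}$. The subsurface that they do fill thus has an essential boundary curve $d$, and a positive power of $\Delta_2(\gamma)$ fixes $d$. Since $d$ is disjoint from $c$ and $c'$, which span $H_1(T^2;\QQ)$, it is separating. This contradicts the first paragraph, applied to that power of $\gamma$.
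\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:torus}]
Let $\Delta$ be $\Delta_3$ or $\Delta_4$. It is injective because $\Delta_2$ is obtained from it by forgetting punctures. A parabolic element lies in a cusp subgroup $\ZZ^2$, so its image is not pseudo-Anosov.

Now suppose that $\gamma$ is hyperbolic and that $\Delta(\gamma)$ is not pseudo-Anosov. Replacing $\gamma$ by a power, we may assume that $\Delta(\gamma)$ fixes an essential curve $c$. For any two punctures $uz$ and $vz$, forgetting the others and applying Lemma~\ref{L:pairs} shows that $\Delta_2(\gamma)$ fixes $a_{u,v}^{-1}(c)$.

If $c$ bounds a disk in $T^2$, choose $uz$ and $vz$ in that disk. Then $a_{u,v}^{-1}(c)$ is an essential separating curve in $T^2_{\zz,z}$. If not, then $c$ is nonseparating, and the curves $a_{0,I}^{-1}(c)=c$ and $a_{0,L}^{-1}(c)=L^{-1}c$ have different slopes, as $L$ has no rational eigenvector. Both cases contradict Lemma~\ref{L:two}.
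\end{proof}

\subsection{Surface subgroups}\label{S:surface subgroups}

Say that an element $g$ \emph{carries} a subgroup $H$ to a subgroup $H'$ if $gHg^{-1}\cap H'$ has finite index in both $gHg^{-1}$ and $H'$. If $g$ can be chosen in a subgroup $C$, we say that $H$ and $H'$ are \emph{commensurable in $C$}. We will repeatedly use the following form of the pigeonhole principle.
\begin{itemize}
\item[$(*)$] If $g_k$ carries $G_k$ to $G_1$ for $k=1,2,\dots$, and the $g_k$ lie in finitely many left cosets of $C$, then infinitely many of the $G_k$ are mutually commensurable in $C$.
\end{itemize}
Indeed, $g_\ell^{-1}g_k$ carries $G_k$ to $G_\ell$, and it lies in $C$ when $g_kC=g_\ell C$.

The group $\Gamma$ has finite index in the Bianchi group $\PSL_2(\mathcal O_3)$ \cite{Riley}. By a theorem of C.~Maclachlan \cite{Maclachlan}, \cite[Section 9.6]{MaclachlanReid}, every Bianchi group contains infinitely many cocompact fuchsian subgroups, no two of which are commensurable in it. So any finite index subgroup of $\Gamma$ contains closed surface groups
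\[
H_1,H_2,H_3,\dots
\]
whose nontrivial elements are hyperbolic, and no two of which are commensurable in $\Gamma$.

\begin{lemma}\label{L:classes}
For any such sequence, each commensurability class in $\PMod(T^2_{\zz,z})$ contains only finitely many of the groups $\Delta_2(H_k)$.
\end{lemma}
\begin{proof}
Identify $\Gamma$ with $\Delta_2(\Gamma)$. If the lemma fails, then after passing to a subsequence there are $g_k$ in $\PMod(T^2_{\zz,z})$ carrying $H_k$ to $H_1$. A closed surface group is not free, so the image of each $H_k$ in $\SL_2(\ZZ)$ is a nontrivial subgroup of $\langle L\rangle$. The image of $g_k$ therefore conjugates a nontrivial power of $L$ to a power of $L$, and so preserves the pair of eigenlines of $L$. The stabilizer of this pair in $\SL_2(\ZZ)$ is discrete, and hence contains $\langle L\rangle$ with finite index. By \eqref{E:two}, the $g_k$ lie in finitely many left cosets of $\Gamma$. Now $(*)$ contradicts the choice of the $H_k$.
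\end{proof}

\begin{corollary}
The purely pseudo-Anosov surface groups $\Delta_3(H_k)$ represent infinitely many commensurability classes in $\Mod(T^2_{\zz,z,Lz})$.
\end{corollary}
\begin{proof}
Otherwise, by $(*)$, infinitely many of them are commensurable in the pure mapping class group. Forgetting $Lz$ contradicts Lemma~\ref{L:classes}.
\end{proof}

\section{Mapping class groups of closed surfaces}

\subsection{The sphere with six punctures}

The bundle $W$ has a fiberwise involution
\[
\iota(x,y,t)=(x,\,Lx-y,\,t),
\]
which exchanges $s_0$ with $s_L$ and, since $L=I+F$, exchanges $s_I$ with $s_F$. On the base fiber $T^2$ it has four fixed points, none of them in $P=Uz$. The quotient $\Sigma=T^2/\iota$ is a sphere. Let $B\subset\Sigma$ consist of the four branch points and the two points of $P/\iota$.

Let $\Lambda<\Mod(\Sigma_B)$ be the group of classes that have a lift to $T^2$ fixing $P$ pointwise. Such a lift is unique, because $\iota$ moves $P$, and so lifting defines a homomorphism
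\[
\lambda\colon\Lambda\to\PMod(T^2_P).
\]
Every element of $\PMod(\Sigma_B)$ has a lift fixing $\zz$ and $Lz$, and this lift either fixes or exchanges $z$ and $Fz$. Hence $\Lambda$ has finite index in $\Mod(\Sigma_B)$.

Take a connection on $W$ for which the four sections are horizontal, and average it with its image under $\iota$. The sections remain horizontal, and parallel transport now commutes with $\iota$. It therefore descends to $\Sigma$ and defines a homomorphism
\[
\rho\colon\Gamma\to\Lambda\qquad\text{with}\qquad\lambda\circ\rho=\Delta_4 .
\]
The next proposition completes the proof of Theorem~\ref{T:type}.

\begin{proposition}\label{P:sphere}
The representation $\rho$ is injective and type--preserving.
\end{proposition}
\begin{proof}
It is injective because $\Delta_4$ is, and so, as before, parabolic elements do not have pseudo-Anosov image. If a positive power of $\rho(\gamma)$ fixes an essential curve $c\subset\Sigma_B$, then a positive power of $\Delta_4(\gamma)$ fixes each component of its preimage. By Theorem~\ref{T:torus}, it is enough to check that these components are essential in $T^2_P$.

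The curve $c$ bounds a disk $D$ containing at most two branch points, and $D$ contains at least two points of $B$. If $D$ contains two branch points, then both sides of $c$ lift to annuli, so the lifts of $c$ are nonseparating. If it contains one, then its preimage is a disk containing at least two points of $P$. If it contains none, then its preimage is a pair of disks, each containing two points of $P$.
\end{proof}

\subsection{A dihedral cover}

Fix $g\geq2$. Let $A$ be the dihedral group of order $2g-2$, generated by involutions $\sigma$ and $\sigma'$, with $\sigma=\sigma'$ when $g=2$. Send six standard generators of $\pi_1(\Sigma_B)$, whose product is trivial, to
\[
\sigma,\ \sigma,\ \sigma,\ \sigma,\ \sigma',\ \sigma'.
\]
This defines a connected regular branched cover $S\to\Sigma$ with deck group $A$ and with local degree $2$ at every point over $B$. Since $\chi(S)=|A|\,(2-\tfrac62)=2-2g$, the surface $S$ has genus $g$.

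We need the classical Birman--Hilden theorem in the following form.

\begin{theorem}[Birman--Hilden \cite{BirmanHilden}, Maclachlan--Harvey \cite{MaclachlanHarvey}]
Let $S\to\Sigma$ be a regular branched cover of closed oriented surfaces, with deck group $A$ and branch set $B$, where $S$ has genus at least $2$. Then $A$ embeds in $\Mod(S)$, and its normalizer $N$ consists of the classes of lifts of homeomorphisms of $(\Sigma,B)$. Passing to the quotient defines a homomorphism $q\colon N\to\Mod(\Sigma_B)$ with kernel $A$ and image of finite index. \qed
\end{theorem}

In our cover, every lift of a pseudo-Anosov homeomorphism of $\Sigma_B$ is pseudo-Anosov on $S$. Indeed, the invariant foliations lift, and their one--pronged singularities, which occur only in $B$, lift to regular points.

Choose a finite index subgroup $N_0<N$ that is torsion--free, centralizes $A$, and satisfies $q(N_0)<\Lambda$. Then $q$ is injective on $N_0$, and $\Gamma_0=\rho^{-1}(q(N_0))$ has finite index in $\Gamma$. By Proposition~\ref{P:sphere}, the homomorphism
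\[
\Theta=(q|_{N_0})^{-1}\circ\rho\colon\Gamma_0\to N_0<\Mod(S)
\]
is injective and takes hyperbolic elements to pseudo-Anosov classes. Applying $\lambda\circ q$ and then forgetting $Fz$ and $Lz$ gives a homomorphism
\begin{equation}\label{E:r}
r\colon N_0\to\PMod(T^2_{\zz,z})\qquad\text{with}\qquad r\circ\Theta=\Delta_2|_{\Gamma_0}.
\end{equation}

\subsection{Proof of Theorem \ref{T:surfaces}}

\noindent\textbf{Theorem~\ref{T:surfaces}.} \emph{\MainTheorem}

\begin{proof}
Choose $H_1,H_2,\ldots<\Gamma_0$ as in Section~\ref{S:surface subgroups}. The groups $G_k=\Theta(H_k)$ are purely pseudo-Anosov closed surface groups, and they centralize $A$. Suppose that they fall into finitely many commensurability classes. After passing to a subsequence, there are $g_k$ in $\Mod(S)$ carrying $G_k$ to $G_1$.

Fix a nontrivial $f$ in $G_1$ and a point $Y$ on its Teichm\"uller axis. The group $g_kAg_k^{-1}$ centralizes $g_kG_kg_k^{-1}$, which contains a nontrivial power of $f$. It thus acts on the axis by translations and, being finite, fixes $Y$. The stabilizer of $Y$ is finite, so there are only finitely many distinct groups $g_kAg_k^{-1}$. In other words, the $g_k$ lie in finitely many left cosets of $N$, and hence in finitely many left cosets of $N_0$.

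By $(*)$, infinitely many of the $G_k$ are mutually commensurable in $N_0$. Applying the homomorphism $r$ of \eqref{E:r}, we find that infinitely many of the $\Delta_2(H_k)$ are mutually commensurable in $\PMod(T^2_{\zz,z})$. This contradicts Lemma~\ref{L:classes}.
\end{proof}

\subsection{Proof of Theorem \ref{T:bundles}}

The deduction is standard. Let $G<\Mod(S)$ be a purely pseudo-Anosov closed surface group. Since the identity component of the diffeomorphism group of $S$ is contractible \cite{EarleEells}, there is an $S$--bundle $E$ over a closed surface with fundamental group $G$ whose monodromy is the inclusion. The manifold $E$ is closed and aspherical, and $\pi_1(E)$ is an extension of $G$ by $\pi_1(S)$.

Neither $G$ nor $\pi_1(S)$ contains $\ZZ^2$. A copy of $\ZZ^2$ in $\pi_1(E)$ would therefore contain both a nontrivial element $\alpha$ of $\pi_1(S)$ and an element with nontrivial image in $G$. That image would fix the conjugacy class of $\alpha$, which a pseudo-Anosov class cannot do. So $E$ is atoroidal. Replacing $G$ by subgroups of increasing finite index gives bundles with unbounded Euler characteristic. \qed

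\end{document}
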